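# The dimensions of an augmented curve

Claude

*Autonomous unpublished manuscript*

## Introduction

In all that follows, $C$ is a smooth connected complex projective curve of genus $g\ge 2$, with canonical bundle $K$.

A vector bundle $F$ with a space of sections $V$ defines a morphism $V\otimes\mathcal O\to F$. If $V$ and $F$ are allowed to be complexes, these morphisms are the objects of a smooth and proper triangulated category $\mathcal A_C$, obtained by gluing a point to $C$. Alexeev and Kuznetsov call it the *augmented curve*. They compute its Hochschild invariants and its Serre functor $S$, and they use Brill–Noether theory to find unexpected exceptional objects in it (cf. [A-K]). Feyzbakhsh and Novik study its stability conditions (cf. [F-N]).

What is the dimension of $\mathcal A_C$? One can measure it by the Rouquier dimension, or by the lower and upper Serre dimensions, which are refined by the entropy $h_t(S)$. In genus $0$ and $1$ the Serre dimension is $1$ (cf. [A-K]). Beyond a few cases of small genus, these invariants have not, to our knowledge, been determined.

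The answer does not depend on the genus alone. Call $C$ *quadratic* if it is not hyperelliptic, not trigonal and not a smooth plane quintic. These are the curves whose canonical embedding is defined by quadrics, and they have genus at least $5$.

**Theorem:** *(1) The Serre dimensions of $\mathcal A_C$ and the entropy $h=h_t(S)$ are given by the following table. Where an equation appears, $h$ is its largest real solution.*

| $C$ | lower | upper | entropy |
|---|---|---|---|
| $g=2$ | $4/3$ | $4/3$ | $h=4t/3$ |
| plane quartic | $3/2$ | $3/2$ | $h=3t/2$ |
| hyperelliptic, $g\ge3$ | $3/2$ | $2$ | $\cosh\frac{3h-5t}2=(g-2)\cosh\frac{h-t}2$ |
| trigonal with $g\ge4$, or plane quintic | $5/3$ | $2$ | $\cosh\frac{4h-7t}2=(g-3)\cosh\frac{2h-3t}2$ |
| quadratic | $2$ | $2$ | $h=2t+\operatorname{arcosh}\frac{g-3}2$ |

*(2) If $C$ is quadratic, the Rouquier dimension of $\mathcal A_C$ is $2$.*

*(3) Unless $g=2$ or $C$ is a plane quartic, $\mathcal A_C$ has no Serre-invariant numerical stability condition.*

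Thus the lower Serre dimension detects exactly the exceptions to the theorems of Noether and Petri. For every other curve, gluing a single exceptional object to $D^b(C)$ raises all three dimensions from $1$ to $2$. The two exceptions in (3) are necessary, by a theorem of Toda (cf. [T]). For non-quadratic curves the Rouquier dimension is $1$ or $2$, and we do not decide which.

**Chapter 1** contains the definitions and the results that we quote.

In **Chapter 2** we show that, on suitable bundles $F$ generated by their sections, $S[-2]$ acts by $F\mapsto K\otimes D(F)^*$. Here $D(F)$ is the dual span, defined by
$$0\longrightarrow D(F)^*\longrightarrow H^0(F)\otimes\mathcal O\longrightarrow F\longrightarrow0 .$$
The iterates of this operation are governed by the resolution of the residue field over the canonical ring. Combining Orlov's theorem on singularity categories with classical results on canonical rings, we obtain (1) and (3).

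**Chapter 3** proves (2). We construct a family of rank two bundles fixed by this operation. The family fills more than half of the space of first order deformations, so Serre duality forces two of its Kodaira–Spencer classes to have a non-zero product.

## Chapter 1: Augmented curves

Part A defines the category and its dimensions. Part B collects the known results used later.

### A- The category $\mathcal A_C$

**Notation:** An object of $\mathcal A_C$ is a triple $X=(V,F,\varphi)$, with $V\in D^b(\mathbf C)$, $F\in D^b(C)$ and $\varphi:V\otimes\mathcal O\to F$. Morphisms are computed by the triangle
$$\operatorname{RHom}(X,X')\to \operatorname{RHom}(V,V')\oplus\operatorname{RHom}(F,F')\to\operatorname{RHom}(V\otimes\mathcal O,F').\tag{$*$}$$
We write $V_X$ and $F_X$ for the components of $X$, and we put
$$E=(\mathbf C,0,0),\qquad P=(\mathbf C,\mathcal O,\mathrm{id}),\qquad iF=(0,F,0).$$
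For a vector bundle $F$, we put $[F]=(H^0(F),F,ev)$.

The object $E$ is exceptional, and every $X$ lies in a triangle $iF_X\to X\to V_X\otimes E$. Moreover
$$\operatorname{RHom}(iF,E)=0,\qquad \operatorname{RHom}(E,iF)=R\Gamma(F)[-1].$$
These data determine $\mathcal A_C$ as a gluing of DG categories (cf. [K-L], section 4).

We put $\tau=S[-2]$. The numerical Grothendieck group is $N=\mathbf Z^3$, with coordinates $k=\chi(V)$, $n=\operatorname{rk}F$ and $d=\deg F$.

**Serre dimensions and entropy:** Let $G$ be a classical generator, and let
$$I_n=\{j\mid \operatorname{Hom}(G,S^nG[-j])\ne0\}.$$
The lower and upper Serre dimensions are $\liminf\frac1n\min I_n$ and $\limsup\frac1n\max I_n$. They do not depend on $G$ (cf. [E-L]). The entropy is
$$h_t(S)=\lim_{n\to\infty}\frac1n\log\sum_j\dim\operatorname{Hom}(G,S^nG[-j])\,e^{jt}.$$
This limit exists and does not depend on $G$ (cf. [D-H-K-K]).

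**Rouquier dimension:** This is the least $r$ such that, for some $G$, every object is obtained from $G$ by shifts, finite sums, direct summands and at most $r$ cones (cf. [R]).

**Invariant stability conditions:** A numerical stability condition has a central charge $Z:N\to\mathbf C$. We require the support property: $\|v\|\le c\,|Z(v)|$ for all classes $v$ of semistable objects. The condition is *Serre-invariant* if $S$ acts on it as an element of $\widetilde{GL}{}_2^+(\mathbf R)$.

### B- Known results

Let $R=\bigoplus_{m\ge0}H^0(K^m)$ be the canonical ring, $\mathfrak m$ its irrelevant ideal and $\mathbf k=R/\mathfrak m$. It is a normal Gorenstein ring of dimension $2$, with canonical module $R(1)$. Its graded singularity category is $D_{sg}=D^b(\operatorname{gr}R)/\operatorname{perf}$. We write $\operatorname{gr}_{\ge a}R$ for the finitely generated modules that live in degrees $\ge a$.

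**B-1 Theorem** ([O-1], section 2, for (i) and (ii); [I-T] for (iii))**:**

*(i) The functor $\Gamma_{\ge a}F=\bigoplus_{m\ge a}R\Gamma(F\otimes K^m)$ from $D^b(C)$ to $D^b(\operatorname{gr}_{\ge a}R)$ is fully faithful and right adjoint to sheafification.*

*(ii) Let $\mathcal T\subset D^b(\operatorname{gr}_{\ge0}R)$ be the left orthogonal of the modules $R(-j)$, $j\ge0$. Then $\mathcal T\to D_{sg}$ is an equivalence. Morphisms from an object of $\mathcal T$ to an object of $D^b(\operatorname{gr}_{\ge0}R)$ are unchanged on passing to $D_{sg}$.*

*(iii) The Serre functor of $D_{sg}$ is $M\mapsto M(1)[1]$.*

When $R$ is a hypersurface, $D_{sg}$ is a category of graded matrix factorizations, which is well known to be fractional Calabi–Yau. This accounts for the first two lines of the table, and these are the two cases in which [T] provides invariant stability conditions. For related computations on complete intersections, see [K-P].

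**B-2 Theorem:**

*(i) If $C$ is not hyperelliptic, $R$ is generated in degree $1$, and for $g\ge4$ the variety $W^1_{g-1}$ has pure dimension $g-4$. If $C$ is trigonal with $g\geq 4$, or a plane quintic, the canonical curve lies on a surface of minimal degree $g-2$* (cf. [A-C-G-H]).

*(ii) If $C$ is quadratic, $R$ is a Koszul algebra* (cf. [V-F], [Po], [P-P]).

*(iii) If $C$ is quadratic, there is a line bundle $A$ of degree $g-1$ with $h^0(A)=2$ such that $A$ and $K\otimes A^*$ are generated by their sections* (cf. [G-L]).

The conditions in (iii) are open in $W^1_{g-1}$, which has positive dimension. We may therefore assume that $A^2\not\simeq K$.

For a connected graded algebra $Q$, put
$$P_Q(s,z)=\sum_{j,m}\dim\operatorname{Tor}^Q_j(\mathbf k,\mathbf k)_m\,s^jz^m .$$

**B-3 Theorem** ([Av] for (i), [L-A] for (ii))**:**

*(i) If $l\in Q_1$ is a non-zero-divisor, then $P_Q=(1+sz)P_{Q/l}$.*

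*(ii) If $Q$ is Artinian Gorenstein, of embedding dimension at least $2$, with socle in degree $3$, then*
$$1/P_Q=1/P_{Q/\mathrm{soc}}+s^2z^3 .$$

Part (ii) says that $Q\to Q/\mathrm{soc}$ is a Golod homomorphism. It is usually stated for $z=1$. The graded form follows, because Serre's upper bound for $P_{Q/\mathrm{soc}}$ holds in each bidegree.

A morphism $f$ is a *$G$-ghost* if $\operatorname{Hom}(G[j],f)=0$ for all $j$.

**B-4 Theorem:**

*(i) The Rouquier dimension of $D^b(C)$ is $1$* (cf. [O-2]).

*(ii) If $X$ is obtained from $G$ with at most one cone, every composite of two $G$-ghosts with source $X$ is zero* (cf. [R]).

By (i) and the triangle $iF_X\to X\to V_X\otimes E$, the Rouquier dimension of $\mathcal A_C$ is at most $2$.

## Chapter 2: The Serre functor

Part A describes $\tau$ in terms of dual spans. Part B relates its iterates to the canonical ring. Part C proves assertions (1) and (3).

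### A-The Serre functor and dual spans

A general formula for $S$ is given in [A-K], Theorem 3.8. We need the following case, which we prove directly.

**A-1 Lemma:** *Let $F$ be a vector bundle generated by its sections, with $h^0(F^*)=0$ and $h^0(D(F))=h^0(F)$. Then*
$$\tau[F]\simeq[K\otimes D(F)^*].$$

*Proof:* For any $X=(V,F,\varphi)$, let $\overline F$ be the cone of $\varphi$. From $(*)$ we read off
$$\operatorname{RHom}(X,iH)=\operatorname{RHom}(\overline F,H),\qquad \operatorname{RHom}(X,E)=V^*,$$
$$\operatorname{RHom}(iH,Y)=\operatorname{RHom}(H,F_Y),\qquad\operatorname{RHom}(P,Y)=V_Y,$$
$$\operatorname{RHom}(E,Y)=\operatorname{Cone}\bigl(V_Y\to R\Gamma(F_Y)\bigr)[-1].$$
For $Y=\tau X$, Serre duality therefore gives
$$F_Y=\overline F\otimes K[-1],\qquad V_Y=\operatorname{RHom}(X,P)^*[-2],\qquad \operatorname{Cone}\bigl(V_Y\to R\Gamma(F_Y)\bigr)=V[-1].\tag{$**$}$$

Now take $X=[F]$. Then $\overline F=D(F)^*[1]$, so $F_Y=K\otimes D(F)^*$.

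Since $h^0(F^*)=0$, the complex $\operatorname{RHom}(X,P)$ has cohomology only in degrees $1$ and $2$. These are the kernel and cokernel of $H^1(F^*)\to V^*\otimes H^1(\mathcal O)$. The sequence
$$0\to F^*\to V^*\otimes\mathcal O\to D(F)\to0$$
identifies the kernel with $H^0(D(F))/V^*$, which is zero by hypothesis. So $V_Y$ is a vector space in degree $0$. The last formula of $(**)$ then shows that $V_Y\to H^0(F_Y)$ is bijective. $\diamondsuit$

**A-2 Example:** For $A$ as in Theorem B-2 (iii) of Chapter 1, we have $D(A)=A$, and similarly for $K\otimes A^*$. Thus $\tau$ exchanges $[A]$ and $[K\otimes A^*]$.

**A-3 Remark:** By $(**)$ and Riemann–Roch, $\tau$ acts on $N$ by
$$(k,n,d)\mapsto\bigl(gk-(g-1)n-d,\ \ k-n,\ \ (2g-2)(k-n)-d\bigr).$$
Its characteristic polynomial is $(x-1)\bigl(x^2-(g-3)x+1\bigr)$.

For $g\ge6$ the eigenvalues are $1,\lambda,\lambda^{-1}$ with $\lambda>1$. For $g=5$ the map $\tau-1$ is nilpotent of rank $2$, so there is a single Jordan block.

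### B- The canonical ring

The next statement is a direct consequence of Orlov's theorem. We include the identification of the gluing data.

**B-1 Proposition:** *There is an equivalence $\mathcal A_C\simeq D_{sg}$ that sends $E$ to $\mathbf k$. The object $G=E\oplus SE\oplus S^2E$ is a classical generator, and for $m\ge0$,*
$$\operatorname{Hom}(E,S^{-m}E[m+j])\simeq\operatorname{Tor}_j^R(\mathbf k,\mathbf k)_m^{\,*}.$$

*Proof:* By local duality, $\operatorname{RHom}(M,R(-j))$ is, up to a shift, dual to $R\Gamma_{\mathfrak m}(M)_{j+1}$. Hence $\mathcal T$ consists of the objects $M\in D^b(\operatorname{gr}_{\ge0}R)$ whose local cohomology vanishes in all degrees $\ge1$. Equivalently, $M_{\ge1}\to\Gamma_{\ge1}\widetilde M$ is an isomorphism.

So $\mathcal T$ contains $\mathbf k$ and every $\Gamma_{\ge1}F$, and each $M\in\mathcal T$ lies in a triangle
$$\Gamma_{\ge1}\widetilde M\to M\to M_0\otimes\mathbf k .$$
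For degree reasons, $\mathbf k$ is exceptional and $\operatorname{RHom}(\Gamma_{\ge1}F,\mathbf k)=0$.

By adjunction, $\operatorname{RHom}(\mathbf k,\Gamma_{\ge0}F)=0$. The triangle for $M=\Gamma_{\ge0}F$ then gives
$$\operatorname{RHom}(\mathbf k,\Gamma_{\ge1}F)\simeq R\Gamma(F)[-1].$$
This triangle comes from a functorial short exact sequence of complexes, so the isomorphism holds at the level of DG functors. Thus $\mathcal T$ and $\mathcal A_C$ have the same gluing data, and they are equivalent.

The object $R_{\ge j}(j)$ corresponds to $[K^j]$. Since $R(j)$ is zero in $D_{sg}$, the objects $[K]$ and $[K^2]$ lie in the thick subcategory generated by $\mathbf k(1)$ and $\mathbf k(2)$. The thick subcategory generated by $G$ therefore contains $E$, $iK$ and $iK^2$.

A base point free pencil in $|K|$ gives exact sequences
$$0\to K^{j-1}\to K^j\oplus K^j\to K^{j+1}\to0.$$
So this subcategory contains every $iK^j$, and it is the whole category.

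Finally, $S^{-m}\mathbf k[m+j]=\mathbf k(-m)[j]$. For $m\geq0$, Theorem B-1 (ii) of Chapter 1 identifies the space in the statement with $\operatorname{Ext}^j_{\operatorname{gr}R}(\mathbf k,\mathbf k(-m))$. $\diamondsuit$

**B-2 Proposition:** *Put $x=sz$. The series $P_R(s,z)$ is as follows.*

- *If $g=2$:* $\ \dfrac{(1+x)^2}{1-sz^3}$.

- *If $C$ is a plane quartic:* $\ \dfrac{(1+x)^3}{1-s^2z^4}$.

- *If $C$ is hyperelliptic and $g\ge3$:* $\ \dfrac{(1+x)^2}{1-(g-2)(x+y)+xy}$, *where $y=sz^2$.*

- *If $C$ is trigonal with $g\geq4$, or a plane quintic:* $\ \dfrac{(1+x)^3}{1-(g-3)(x+y)+xy}$, *where $y=s^2z^3$.*

- *If $C$ is quadratic:* $\ \dfrac{(1+x)^2}{(1-x)\bigl(1-(g-3)x+x^2\bigr)}$.

*Proof:* Let $Q$ be the quotient of $R$ by two general elements of $R_1$, and put $e=g-2$. Then $P_R=(1+x)^2P_Q$. The algebra $Q$ is Gorenstein, with Hilbert function $(1,e,e,1)$.

In the first case, $Q=\mathbf C[u]/u^2$ with $\deg u=3$. In the second, $Q=\mathbf C[u]/u^4$ with $\deg u=1$. In both cases the resolution of $\mathbf k$ is periodic and gives the formula.

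In the last case $Q$ is Koszul, so $1/P_Q=1-ex+ex^2-x^3$.

Suppose that $C$ is hyperelliptic with $g\ge3$. Then $R_1$ is the space of binary forms of degree $g-1$, and $R_1\cdot R_1$ is the space of binary forms of degree $2g-2$. Two coprime elements of $R_1$ already generate $R_1\cdot R_1$, so $Q_1\cdot Q_1=0$. The maximal ideal of $Q/\mathrm{soc}$ therefore has square zero, with $e$ generators in degree $1$ and $e$ in degree $2$. This gives
$$1/P_{Q/\mathrm{soc}}=1-e(sz+sz^2),$$
and Theorem B-3 (ii) of Chapter 1 finishes this case.

Suppose finally that $C$ lies on a surface of minimal degree. This surface is arithmetically Cohen–Macaulay, and its general linear section of codimension two consists of $e$ independent points of $\mathbf P^{e-1}$. Hence $Q$ is a quotient of $\mathbf C[u_1,\dots,u_e]/(u_au_b,\ a\ne b)$. Comparing Hilbert functions, we get
$$Q':=Q/\mathrm{soc}=\mathbf C[u_1,\dots,u_e]/(u_au_b\ (a\neq b),\ u_a^3).$$

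The maximal ideal of $Q'$ is $\bigoplus_a(u_a)$. The first syzygy module of $(u_a)$ is $\mathbf k(-3)\oplus\bigoplus_{b\ne a}(u_b)(-1)$. If $\Pi$ denotes the Poincaré series of the module $(u_a)$, we obtain
$$P_{Q'}=1+es\Pi,\qquad \Pi=z+sz^3P_{Q'}+(e-1)x\Pi.$$
Eliminating $\Pi$ gives
$$1/P_{Q'}=\frac{1-(e-1)x-ey}{1+x}.$$
Adding $y=s^2z^3$ gives $1/P_Q$, and hence the stated formula. $\diamondsuit$

### C- Serre dimensions, entropy and stability

**C-1 Theorem:** *The Serre dimensions and the entropy of $\mathcal A_C$ are those listed in the Introduction.*

*Proof:* Take $G$ as in Proposition B-1, and let $n\geq 3$. Serre duality gives
$$\operatorname{Hom}(G,S^nG[-l])=\operatorname{Hom}(G,S^{1-n}G[l])^*.$$
By Proposition B-1, this is a direct sum of the spaces $\operatorname{Tor}^R_{l-m}(\mathbf k,\mathbf k)_m$ with $n-3\le m\le n+1$. Each occurs between one and three times. Thus $I_n$ is the set of sums $m+j$ such that $n-3\le m\le n+1$ and $s^jz^m$ occurs in $P_R$.

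If $g=2$, if $C$ is a plane quartic, or if $C$ is quadratic, every monomial of $P_R$ satisfies respectively
$$j=m/3+O(1),\qquad j=m/2+O(1),\qquad j=m.$$
This gives the values $4/3$, $3/2$ and $2$.

In the two remaining cases, $P_R$ is a power series in the independent monomials $x$ and $y$. Setting $y=0$ or $x=0$ shows that all powers of $x$ and all powers of $y$ occur. The ratio $j/m$ is $1$ for $x$. For $y$ it is $1/2$ in the hyperelliptic case and $2/3$ in the other. Every other monomial has a ratio between these two values. The Serre dimensions follow.

For the entropy, put
$$b_m=\sum_j\dim\operatorname{Tor}_j^R(\mathbf k,\mathbf k)_m\,e^{(m+j)t}.$$
The limit defining $h=h_t(S)$ exists, so it equals $\limsup\frac1m\log b_m$. In other words, $e^{-h}$ is the radius of convergence of
$$\sum_m b_mw^m=P_R(e^t,e^tw).$$
This rational series has non-negative coefficients. By Pringsheim's theorem, its radius of convergence is its smallest positive pole. The numerators in Proposition B-2 do not vanish for $w>0$. So $h$ is the largest real number at which the denominator vanishes when $s=e^t$ and $z=e^{t-h}$.

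With these values $x=e^{2t-h}$, and $y$ is $e^{3t-2h}$ or $e^{5t-3h}$. Dividing the equation $1+xy=a(x+y)$ by $2\sqrt{xy}$ gives the two equations of the table. The other three entries are immediate. $\diamondsuit$

**C-2 Remark:** At $t=0$, the number $2\cosh h_0(S)$ equals:

- $g-3$ for a quadratic curve;
- $\frac12\bigl(g-3+\sqrt{(g-3)^2+8}\bigr)$ for a trigonal curve of genus at least $4$, or a plane quintic;
- $g-1$ for a hyperelliptic curve of genus at least $3$.

Compare this with Remark A-3. For $g\ge5$, the entropy $h_0(S)$ is the logarithm of the spectral radius of $S$ on $N$ if and only if $C$ is quadratic.

**C-3 Theorem:** *If $\mathcal A_C$ has a Serre-invariant numerical stability condition, then $g=2$ or $C$ is a plane quartic.*

*Proof:* We first recall why the two Serre dimensions must coincide (compare [K-P]). The functor $S$ preserves semistability. It acts on phases by an increasing function that commutes with $\phi\mapsto\phi+1$. Hence the difference $\phi^+(S^nG)-\phi^-(S^nG)$ between the extreme phases is bounded.

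If $j\in I_n$, then
$$\phi^+(S^nG)-j\ge\phi^-(G),$$
and by Serre duality
$$\phi^-(S^nG)-j\le\phi^+(SG).$$
So $I_n$ has bounded diameter, and the two dimensions agree. By Theorem C-1, it remains only to exclude quadratic curves.

Suppose that $C$ is quadratic, and write $Z\circ\tau=M\circ Z$ with $M\in GL_2(\mathbf R)$. The object $[A]$ of Example A-2 is fixed by $\tau^2$, and so are its Harder–Narasimhan factors. Their central charges are non-zero vectors fixed by $M^2$. Thus $M$ has an eigenvalue $\pm1$. It follows that $\|M^n\|=O(|n|)$ in at least one of the two directions $n\to\pm\infty$.

Semistable classes span $N$, and $\tau$ preserves them. The support property therefore gives $\|\tau^n\|\le c'\|M^n\|$ on $N\otimes\mathbf R$ for all $n\in\mathbf Z$. By Remark A-3, however, $\|\tau^n\|$ grows at least quadratically in both directions. This is a contradiction. $\diamondsuit$

## Chapter 3: The Rouquier dimension

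In this chapter $C$ is quadratic, so $g\ge5$. Part A constructs a large family of objects fixed by $\tau$. Part B deduces assertion (2).

### A- Bundles isomorphic to their dual span

**A-1 Theorem:** *There is a family of objects $X_z=[F_z]$, parametrized by a smooth irreducible variety $B$, where $F_z$ has rank $2$, determinant $K$ and $h^0(F_z)=4$. For every $z\in B$:*

*(i) $\tau X_z\simeq X_z$;*

*(ii) $\operatorname{Hom}(X_z,X_z)=\mathbf C$ and $\dim\operatorname{Ext}^1(X_z,X_z)=4g-18$;*

*(iii) the Kodaira–Spencer map $T_zB\to\operatorname{Ext}^1(X_z,X_z)$ has rank at least $2g-8$.*

The bundles come from quadrics of rank $5$ containing the canonical curve. The relation between quadrics of small rank and rank two bundles is classical (see for instance [B-V]).

*Proof:* Fix a vector space $V$ of dimension $4$ and a non-degenerate bivector $\omega\in\Lambda^2V$. Put $U=\Lambda^2V/\mathbf C\omega$. The rank two quotients of $V$ whose determinant kills $\omega$ form a smooth quadric in $\mathbf P(U^*)\simeq\mathbf P^4$.

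Let $\Sigma\subset\operatorname{Hom}(U,H^0(K))$ be the set of maps $z$ whose image is base point free and which send $C$ into this quadric. Each $z\in\Sigma$ defines a quotient $V\otimes\mathcal O\to F_z$ and an isomorphism $\det F_z\simeq K$, such that the induced map $\Lambda^2V\to H^0(K)$ is $z$. These quotients form a family over $\Sigma$. The bivector $\omega$ identifies the kernel with $F_z^*$:
$$0\to F_z^*\to V\otimes\mathcal O\to F_z\to0 .\tag{1}$$

Inside an open subset of $\operatorname{Hom}(U,H^0(K))$, the set $\Sigma$ is defined by one equation with values in $H^0(K^2)$. Each of its components therefore has dimension at least
$$5g-(3g-3)=2g+3 .$$

**A point of $\Sigma$.** Take $A_1=A$ as in Theorem B-2 (iii) of Chapter 1, with $A^2\not\simeq K$, and put $A_2=K\otimes A^*$. Identify $V$ with $H^0(A_1)\oplus H^0(A_2)$ so that $\omega=\omega_1+\omega_2$, where $\omega_a$ spans $\Lambda^2H^0(A_a)$. The quotient $A_1\oplus A_2$ of $V\otimes\mathcal O$ defines a point $z_0\in\Sigma$.

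By the base point free pencil trick, the kernel of $H^0(A_1)\otimes H^0(A_2)\to H^0(K)$ is $H^0(K\otimes A^{-2})=0$. So the kernel of $z_0$ on $\Lambda^2V$ is $\langle\omega_1,\omega_2\rangle$.

By semicontinuity, $z_0$ has an open neighbourhood $\Sigma^\circ\subset\Sigma$ on which the following hold:

- the map $V\to H^0(F_z)$ is bijective;
- if $z$ is not injective on $U$, its kernel on $\Lambda^2V$ has dimension $2$ and contains exactly two lines of decomposable bivectors.

**The general point of $\Sigma^\circ$ is injective.** Let $z\in\Sigma^\circ$ be non-injective, and let $\Lambda^2V_1$ and $\Lambda^2V_2$ be the two decomposable lines in its kernel. Their span contains $\omega$. Hence $V=V_1\oplus V_2$, and $V_2$ is the orthogonal of $V_1$ for the symplectic form defined by $\omega$.

Each $V_a$ generates a subsheaf of rank one of $F_z$, and together they generate $F_z$. It follows that $F_z=L_1\oplus L_2$, with $V_a=H^0(L_a)$ and $L_1\otimes L_2\simeq K$. By Riemann–Roch, $L_1\in W^1_{g-1}$.

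Such a $z$ is determined by the following data:

- the plane $V_1$ ($4$ parameters);
- the line bundle $L_1$ (at most $g-4$ parameters);
- the two isomorphisms $V_a\simeq H^0(L_a)$, each up to a scalar ($6$ parameters);
- one overall scalar.

The non-injective locus of $\Sigma^\circ$ thus has dimension at most $g+7$. Since $g\ge5$, this is less than $2g+3$.

We take for $B$ a non-empty smooth open subset, consisting of injective maps, of a reduced irreducible component of $\Sigma^\circ$. Then $\dim B\ge2g+3$.

**Proof of (i).** Since $V=H^0(F_z)$, sequence (1) gives $h^0(F_z^*)=0$ and $D(F_z)\simeq F_z$. Also $K\otimes F_z^*\simeq F_z$, because $F_z$ has rank $2$ and determinant $K$. Lemma A-1 of Chapter 2 now gives $\tau X_z\simeq X_z$.

**Proof of (ii).** For $u\in\operatorname{End}V$, let $u^{(2)}$ be the endomorphism
$$a\wedge b\mapsto ua\wedge b+a\wedge ub$$
of $\Lambda^2V$. An endomorphism of $X_z$ is a compatible pair $(u,f)$ with $f\in\operatorname{End}F_z$. It is determined by $u$, and it satisfies $z\circ u^{(2)}=\operatorname{tr}(f)\,z$.

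After subtracting a scalar we may assume $\operatorname{tr}f=0$. Since $z$ is injective on $U$, the image of $u^{(2)}$ then lies in $\mathbf C\omega$. We show that this forces $u=0$.

Let $a$ be an eigenvector of $u$, with eigenvalue $\mu$. For every $b$, the bivector $u^{(2)}(a\wedge b)=a\wedge(u+\mu)b$ is decomposable, so it is zero. Hence $u+\mu$ has image in $\mathbf Ca$.

It follows that $u^{(2)}$ induces multiplication by $-2\mu$ on $\Lambda^2(V/\mathbf Ca)$. This space has dimension $3$, while $u^{(2)}$ has rank at most $1$. So $\mu=0$. The image of $u^{(2)}$ then lies in $(a\wedge V)\cap\mathbf C\omega=0$. Since $u\mapsto u^{(2)}$ is injective, $u=0$.

Thus $\operatorname{Hom}(X_z,X_z)=\mathbf C$. By (i) and Serre duality, $\operatorname{Ext}^2(X_z,X_z)\simeq\mathbf C$, and there are no Ext groups in other degrees except $1$. Since $\chi(F_z)=0$, triangle $(*)$ gives
$$\chi(X_z,X_z)=16+4(1-g)=20-4g.$$
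So $\dim\operatorname{Ext}^1(X_z,X_z)=4g-18$.

**Proof of (iii).** A tangent vector $\dot z\in T_zB\subset\operatorname{Hom}(U,H^0(K))$ defines a deformation $X_\varepsilon$ of $X_z$ over $\mathbf C[\varepsilon]/\varepsilon^2$. Its Kodaira–Spencer class is the class of the extension
$$0\to X_z\to X_\varepsilon\to X_z\to0 .\tag{2}$$

Suppose that (2) splits. A splitting extends $\mathbf C[\varepsilon]$-linearly to a trivialization of the deformation. This trivialization acts on $V$ by some $1+\varepsilon u$, and on the determinant $K$ by some scalar $1+\varepsilon c$. Therefore
$$\dot z=cz-z\circ u^{(2)}\quad\text{on }\Lambda^2V.$$
Evaluating at $\omega$ shows that $u^{(2)}\omega\in\mathbf C\omega$. So $u$ lies in the Lie algebra $\mathfrak{gsp}_4$, which has dimension $11$ and contains the scalars.

We conclude that $\dot z=z\circ(\tfrac c2-u)^{(2)}$ lies in a fixed subspace of dimension at most $11$. The Kodaira–Spencer map therefore has rank at least $2g+3-11=2g-8$. $\diamondsuit$

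### B- Two ghosts

**B-1 Theorem:** *If $C$ is quadratic, the Rouquier dimension of $\mathcal A_C$ is $2$.*

The idea of producing ghosts from deformations of the general member of a family comes from Rouquier and Oppermann (cf. [R], [Op]). What has to be shown here is that some product of two of them is non-zero.

*Proof:* The upper bound was noted in Chapter 1. Let $G$ be any object of $\mathcal A_C$. We find an object that cannot be obtained from $G$ with one cone.

Apply $(*)$ to the family of Theorem A-1. This shows that the complexes $\operatorname{RHom}(G,X_z)$ are the derived fibres of a perfect complex on $B$, whose formation commutes with base change. Choose $z$ in the dense open set where all its cohomology sheaves are locally free, and put $X=X_z$.

For every tangent vector at $z$ and every $j$, the map
$$\operatorname{Hom}(G[j],X_\varepsilon)\to\operatorname{Hom}(G[j],X)$$
is then surjective. The connecting homomorphisms of (2) therefore vanish. So if $T\subset\operatorname{Ext}^1(X,X)$ is the image of the Kodaira–Spencer map, every $\xi\in T$ is a $G$-ghost $X\to X[1]$.

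Since $SX\simeq X[2]$, Serre duality says that the composition
$$\operatorname{Ext}^1(X,X)\times\operatorname{Ext}^1(X,X)\to\operatorname{Ext}^2(X,X)\simeq\mathbf C$$
is a perfect pairing, on a space of dimension $4g-18$. A subspace on which it vanishes identically has dimension at most $2g-9$. But $\dim T\ge2g-8$.

Hence there are $\xi_1,\xi_2\in T$ whose composite $X\to X[1]\to X[2]$ is non-zero. By Theorem B-4 (ii) of Chapter 1, $X$ cannot be obtained from $G$ with one cone. This proves Theorem B-1, and completes the proof of the theorem of the Introduction. $\diamondsuit$
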